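\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[An elementary proof of Mourre's theorem]
{An elementary proof of Mourre's limiting absorption principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strict Mourre estimate and local $\Cc^2$ regularity imply the limiting absorption
principle (LAP) for every weight exponent $s>1/2$. We give a short proof of this theorem.
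It rests on two algebraic commutator identities, the spectral theorem and the
Cauchy--Schwarz inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In 1981, Mourre \cite{m} showed that the local positivity of a commutator controls the
resolvent of a self-adjoint operator up to the real axis. His theorem has become a standard
tool in spectral and scattering theory (cf.\ \cite{abg}). The original proof perturbs the
operator by a dissipative term and integrates a differential inequality in the coupling
constant. This method still gives the sharpest results (cf.\ \cite{abg,s,kr}). Gol\'enia and
Jecko \cite{gj} found a proof without differential inequalities, and G\'erard \cite{g}
shortened it by means of energy estimates. The purpose of this paper is to give a more
elementary proof of the main theorem of \cite{gj}.

Let $H$ and $A$ be self-adjoint operators in a complex Hilbert space $\Hr$. We write
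$E_\Ic(H)$ for the spectral projection of $H$ on an interval $\Ic$, and
$\langle t\rangle=(1+t^2)^{1/2}$. A bounded operator $S$ belongs to $\Cc^k(A)$ when
$t\mapsto e^{itA}Se^{-itA}$ is strongly $\Cc^k$, and $H\in\Cc^k(A)$ means that
$(H-i)^{-1}\in\Cc^k(A)$. For $H\in\Cc^1(A)$, the form $[H,iA]$ extends continuously from
$\Dc(H)\cap\Dc(A)$ to $\Dc(H)$ (cf.\ \cite[Theorem 6.2.10]{abg}). The \emph{strict Mourre
estimate} on a bounded interval $\Ic$ then reads
\begin{equation}\label{eq:mourre}
E_\Ic(H)[H,iA]E_\Ic(H)\geq cE_\Ic(H),\qquad c>0.
\end{equation}
The \emph{limiting absorption principle} for $H$ and the triplet $(\Ic',s,A)$ is the bound
\begin{equation}\label{eq:lap}
\sup_{\re z\in\Ic',\ \im z\neq0}
\|\langle A\rangle^{-s}(H-z)^{-1}\langle A\rangle^{-s}\|<\infty.
\end{equation}

\begin{theorem}\label{th:mourre}
Suppose that $H\in\Cc^2(A)$ satisfies \eqref{eq:mourre} on a bounded open interval $\Ic$.
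Then \eqref{eq:lap} holds for every compact interval $\Ic'\subset\Ic$ and every $s>1/2$.
\end{theorem}

As in \cite{gj}, this follows from a stronger result, Theorem~\ref{th:main}, in which the
regularity is only assumed locally in energy.

The simplest earlier proof that we know is G\'erard's (see also \cite{gj2}). It bounds
$[H,i\varphi(A)]$ from below, locally in energy, by a multiple of
$\langle A\rangle^{-2s}$, where $\varphi$ is a bounded symbol adapted to $s$. Like the proof
in \cite{gj}, it depends on a calculus for commutators with functions of $A$: almost
analytic extensions, the Helffer--Sj\"ostrand formula, and expansions with weighted
remainders. We dispense with this calculus. For the multiplier $A(R+|A|)^{-1}$ and the weight
$(R+|A|)^{-1}$, each commutator is computed exactly in one line, and one short lemma bounds
the error terms. No fractional power of $\langle A\rangle$ is ever commuted, so no
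interpolation is needed either. The exponent $s$ enters only at the last step, through the
convergence of $\sum\langle n\rangle^{-2s}$.

Several ideas are borrowed. Positive commutators with a bounded operator go back to Putnam
and Kato \cite{p,k}. The passage through a weighted Mourre estimate, the use of a large scale
$R$, and the computation in Lemma~\ref{l:virial} come from \cite{gj,g}. Resolvent bounds
between unit spectral intervals of $A$, obtained by translating $A$, are due to Mourre
\cite{m2} (see also \cite{jp}). Lemma~\ref{l:sign} is built on a classical operator
inequality (cf.\ Remark~\ref{r:heinz}). Our contribution is the choice of the multiplier and
the observation that, together with these ideas, it makes the calculus unnecessary. We have
not found this argument in the literature. We do not treat the continuity of the boundary
values of the resolvent, nor regularity below $\Cc^2$; for these, see \cite{abg,s,kr}.

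The paper is organized as follows. Section~\ref{s:approach} contains the main theorem and
the tools, and Section~\ref{s:proof} its proof. In Section~\ref{s:reduced}, we observe that
the same proof applies to the reduced resolvent.

\section{An elementary approach to the LAP}\label{s:approach}

\subsection{Notation and basic facts}\label{s:base}

Scalar products are linear in the second variable, and cut-off functions are real valued.
Let $S\in\Cc^2(A)$ be bounded. Differentiating $e^{itA}Se^{-itA}$ at $t=0$ shows that the
forms $[A,S]$ and $[A,[A,S]]$ are bounded. We identify bounded forms with operators and set
\[
N(S)=\|S\|+\|[A,S]\|+\|[A,[A,S]]\|.
\]
This number does not change when a real constant is added to $A$.

All computations with unbounded functions of $A$ are made in the sense of forms on the dense
subspace $\Dc_0=\bigcup_{k\geq1}\Ran E_{[-k,k]}(A)$. Since $\Dc_0$ is invariant under every
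locally bounded Borel function of $A$, no domain question arises.

\subsection{Local regularity and main theorem}\label{s:local}

For an open interval $\Ic''$, the notation $H\in\Cc^2_{\Ic''}(A)$ means that
$\varphi(H)\in\Cc^2(A)$ for all $\varphi\in\Cc_c^\infty(\Ic'')$ (cf.\ \cite{s,gj}). In this
case, if $\tau\in\Cc_c^\infty(\Ic'')$, the bounded self-adjoint operator $H_\tau=H\tau(H)$
belongs to $\Cc^2(A)$.

\begin{theorem}\label{th:main}
Let $\Ic$ and $\Ic''$ be open intervals, with $\Ic$ bounded and
$\overline{\Ic}\subset\Ic''$. Let $H\in\Cc^2_{\Ic''}(A)$, and let
$\tau\in\Cc_c^\infty(\Ic'')$ be equal to $1$ near $\Ic$. Assume that, for some $c>0$,
\begin{equation}\label{eq:main}
E_\Ic(H)[H_\tau,iA]E_\Ic(H)\geq cE_\Ic(H).
\end{equation}
Then \eqref{eq:lap} holds for every compact interval $\Ic'\subset\Ic$ and every $s>1/2$.
It also holds with $(H_\tau-z)^{-1}E_\Ic(H)$ in place of $(H-z)^{-1}$.
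\end{theorem}

\begin{rem}\label{r:tau}
This is \cite[Theorem 2.7]{gj}, with the same hypotheses and the same conclusion for $H$.
The auxiliary conclusion for $H_\tau$ is stated there without the factor $E_\Ic(H)$, although
its proof deals with vectors in $\Ran E_\Ic(H)$. Without this factor it is false. Indeed, let
$\lambda\in\Ic'$. By the intermediate value theorem, $\mu\tau(\mu)=\lambda$ for some
$\mu\notin\Ic$. In $L^2(\R)\oplus\C$, take $H=x\oplus\mu$ and $A=i\partial_x\oplus0$. Then
$[H_\tau,iA]=(x\tau(x))'\oplus0$ and all the hypotheses hold with $c=1$. However,
$\langle A\rangle^{-s}(H_\tau-z)^{-1}\langle A\rangle^{-s}$ acts on the second summand as
$(\lambda-z)^{-1}$.
\end{rem}

The proof of Theorem~\ref{th:main} quotes no result of commutator theory. One standard fact
is needed to check that it contains Theorem~\ref{th:mourre}.

\begin{proof}[Proof of Theorem~\ref{th:mourre}]
If $H\in\Cc^2(A)$, then $\varphi(H)\in\Cc^2(A)$ for all $\varphi\in\Cc_c^\infty(\R)$
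(cf.\ \cite[Theorem 6.2.5]{abg}). In particular, $\varphi(H)$ preserves $\Dc(A)$. Choose
$\varphi,\tau\in\Cc_c^\infty(\R)$ with $\varphi=1$ near $\overline{\Ic}$ and
$\tau\varphi=\varphi$. For $f\in\Dc(A)$, the vector $v=\varphi(H)f$ lies in
$\Dc(H)\cap\Dc(A)$ and $Hv=H_\tau v$. By density,
$\varphi(H)[H,iA]\varphi(H)=\varphi(H)[H_\tau,iA]\varphi(H)$. Hence \eqref{eq:mourre}
implies \eqref{eq:main}, and Theorem~\ref{th:main} applies with $\Ic''=\R$.
\end{proof}

\subsection{Two commutator identities}\label{s:identities}

For $R\geq1$ and $n\in\Z$, let
\[
W_n=(R+|A-n|)^{-1},\qquad \Phi_n=(A-n)W_n.
\]
These are commuting self-adjoint operators, with $\|W_n\|\leq1/R$ and $\|\Phi_n\|\leq1$.

\begin{proposition}\label{p:identities}
Let $S\in\Cc^2(A)$ be bounded and let $n\in\Z$. There are operators $M$ and $M'$, of norm at
most $3N(S)$, such that
\begin{align}
[S,W_n]&=W_nMW_n,\label{eq:W}\\
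[S,\Phi_n]&=W_n\bigl(R[S,A]+M'\bigr)W_n.\label{eq:Phi}
\end{align}
\end{proposition}

\begin{proof}
Replacing $A$ by $A-n$, we may take $n=0$. Let $\sigma=2E_{[0,\infty)}(A)-1$, so that
$\sigma^2=1$ and $|A|=\sigma A$. Then
\begin{align*}
W_0^{-1}[S,W_0]W_0^{-1}&=|A|S-S|A|=\sigma[A,S]+[\sigma,S]A,\\
W_0^{-1}[S,\Phi_0]W_0^{-1}&=(R+|A|)SA-AS(R+|A|)\\
&=R[S,A]+A[\sigma,S]A.
\end{align*}
By Lemma~\ref{l:sign} below, $[\sigma,S]A$ and $A[\sigma,S]A$ have norm at most $2N(S)$.
\end{proof}

\begin{lemma}\label{l:sign}
With $X=[\sigma,S]$ and $L=1+|A|$, we have $\|LXL\|\leq2N(S)$.
\end{lemma}

\begin{proof}
If $Y$ anticommutes with $\sigma$, then $LY+YL=2Y+\sigma[A,Y]$, which again anticommutes with
$\sigma$. Applying this twice, starting from $Y=X$, we get
\[
Z:=L^2X+2LXL+XL^2=4X+4\sigma[A,X]+[A,[A,X]].
\]
Since $[A,X]=[\sigma,[A,S]]$ and $[A,[A,X]]=[\sigma,[A,[A,S]]]$, we have $\|Z\|\leq8N(S)$.

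For $f,g\in\Dc_0$, put $f_t=Le^{-tL}f$, $g_t=Le^{-tL}g$ and $h(t)=\langle f_t,Xg_t\rangle$.
The function $h$ and its derivatives decay exponentially, so
\[
\langle f,LXLg\rangle=h(0)=\int_0^\infty t\,h''(t)\,dt
=\int_0^\infty t\,\langle f_t,Zg_t\rangle\,dt.
\]
By the spectral theorem, $\int_0^\infty t\|f_t\|^2dt=\|f\|^2/4$, and likewise for $g$. The
Cauchy--Schwarz inequality gives $\|LXL\|\leq\|Z\|/4$.
\end{proof}

\begin{rem}\label{r:heinz}
The last inequality is the arithmetic-geometric mean inequality of Heinz and McIntosh,
iterated once (cf.\ \cite{bd}). Commutators with $\sigma$ and $|A|$ are familiar in
noncommutative geometry. In particular, the boundedness of $[|A|,S]$ for $S\in\Cc^2(A)$ is
known (cf.\ \cite[Theorem 5.9]{ch}).
\end{rem}

\subsection{A virial-like inequality}

The following computation is the one behind the virial-like theorem of \cite{gj} and the
energy estimate of \cite{g}.

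\begin{lemma}\label{l:virial}
Let $u,g\in\Hr$, $z\in\C$ and $n\in\Z$ satisfy $(H_\tau-z)u=W_ng$. Then, for all $m\in\Z$,
\[
\langle u,[H_\tau,i\Phi_m]u\rangle\leq4\|W_nu\|\,\|g\|.
\]
\end{lemma}

\begin{proof}
The left hand side equals
\[
2\im\langle\Phi_mu,H_\tau u\rangle
=2\im\langle\Phi_mW_nu,g\rangle+2(\im z)\langle\Phi_mu,u\rangle.
\]
It remains to use $\|\Phi_m\|\leq1$ and $|\im z|\,\|u\|^2=|\im\langle W_nu,g\rangle|$.
\end{proof}

\subsection{Sketch of the proof and interpretation}

The function $t\mapsto t/(R+|t|)$ is a M\"obius map on each half-line. On either side of
$A=0$, the commutator with $\Phi_0$ is therefore given by the resolvent identity. The term
$M'$ in \eqref{eq:Phi} accounts for the transitions from one side to the other. It does not
grow with $R$, so for large $R$ it is dominated by $R[H_\tau,iA]$, which is positive at the
relevant energies. Lemma~\ref{l:virial} turns this positivity into a bound for the resolvent
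near $A=0$. The hypotheses do not distinguish $A$ from $A-n$, so the same bound holds near
every integer. The LAP follows by summation.

\section{A short proof of the LAP}\label{s:proof}

We work under the hypotheses of Theorem~\ref{th:main}. Fix
$\chi,\theta\in\Cc_c^\infty(\Ic)$, with values in $[0,1]$, such that $\chi=1$ near $\Ic'$ and
$\theta=1$ on $\supp\chi$. The operators $\chi(H)$, $\theta(H)$ and $H_\tau$ belong to
$\Cc^2(A)$.

\subsection{Proof of Theorem~\ref{th:main}}\label{s:end}

Fix $R$ as in Proposition~\ref{p:weighted} below. For $z\notin\R$, let
$G=(H-z)^{-1}\chi(H)$. Given $f\in\Hr$ and $n\in\Z$, set $u=GW_nf$. Then $\theta(H)u=u$ and,
by \eqref{eq:W} with $S=\chi(H)$,
\[
(H_\tau-z)u=\chi(H)W_nf=W_ng,\qquad\text{where } g=(\chi(H)+MW_n)f.
\]
Note that $\|g\|\leq4N(\chi(H))\|f\|$. Proposition~\ref{p:weighted} and
Lemma~\ref{l:virial} give
\[
\|W_mu\|^2\leq4\|W_nu\|\,\|g\|\qquad\text{for all } m\in\Z.
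\]
The case $m=n$ shows that $\|W_nu\|\leq4\|g\|$. Hence $\|W_mu\|\leq4\|g\|$ for every $m$, and
\begin{equation}\label{eq:blocks}
\|W_mGW_n\|\leq16N(\chi(H))\qquad\text{for all } m,n\in\Z,\ z\notin\R.
\end{equation}

Now let $s>1/2$. For $f\in\Hr$, we have the orthogonal decomposition
\[
\langle A\rangle^{-s}f=\sum_{n\in\Z}W_nf_n,\qquad
f_n=(R+|A-n|)\langle A\rangle^{-s}E_{[n,n+1)}(A)f.
\]
Here $\|f_n\|\leq C\langle n\rangle^{-s}\|E_{[n,n+1)}(A)f\|$, so that
$\sum_n\|f_n\|\leq C'\|f\|$ by the Cauchy--Schwarz inequality. The constants $C$ and $C'$
depend only on $R$ and $s$. Decomposing a second vector $f'$ in the same way, we obtain from
\eqref{eq:blocks}
\begin{align*}
|\langle f',\langle A\rangle^{-s}G\langle A\rangle^{-s}f\rangle|
&\leq\sum_{m,n}|\langle f'_m,W_mGW_nf_n\rangle|\\
&\leq16N(\chi(H))(C')^2\|f'\|\,\|f\|.
\end{align*}
Finally, since $\chi=1$ near $\Ic'$, both $(H-z)^{-1}$ and
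$(H_\tau-z)^{-1}E_\Ic(H)=(H-z)^{-1}E_\Ic(H)$ differ from $G$ by an operator that is bounded
uniformly for $\re z\in\Ic'$. \qed

\subsection{A weighted Mourre estimate}

It remains to prove the following.

\begin{proposition}\label{p:weighted}
There exists $R\geq1$ such that, for all $m\in\Z$ and all $u\in\Hr$ with $\theta(H)u=u$,
\[
\|W_mu\|^2\leq\langle u,[H_\tau,i\Phi_m]u\rangle.
\]
\end{proposition}

\begin{proof}
Let $B=[H_\tau,iA]-c$, $v=W_mu$ and $w=\theta(H)v$. By \eqref{eq:W} with $S=\theta(H)$,
\[
\|w-v\|=\|[\theta(H),W_m]u\|=\|W_mMv\|\leq3R^{-1}N(\theta(H))\|v\|.
\]
We have $\langle w,Bw\rangle\geq0$ by \eqref{eq:main}, and $\|w\|\leq\|v\|$. Therefore
\[
\langle v,Bv\rangle\geq-2\|B\|\,\|v\|\,\|w-v\|\geq-6R^{-1}\|B\|N(\theta(H))\|v\|^2.
\]
By \eqref{eq:Phi} with $S=H_\tau$,
\begin{align*}
\langle u,[H_\tau,i\Phi_m]u\rangle
&=cR\|v\|^2+R\langle v,Bv\rangle+\langle v,iM'v\rangle\\
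&\geq\bigl(cR-6\|B\|N(\theta(H))-3N(H_\tau)\bigr)\|v\|^2.
\end{align*}
The last coefficient does not depend on $m$, and it exceeds $1$ for large $R$.
\end{proof}

\section{The case of the reduced resolvent}\label{s:reduced}

Let $P$ be the orthogonal projection onto the closed span of the eigenvectors of $H$, and let
$P^\perp=1-P$. The same argument gives the LAP for the reduced resolvent of $H$ obtained in
\cite[Theorem 4.3]{gj}, which extends a result of \cite{cgh}.

\begin{theorem}\label{th:reduced}
Let $\Ic$, $\Ic''$ and $\tau$ be as in Theorem~\ref{th:main}, and let
$H\in\Cc^2_{\Ic''}(A)$. Assume that $\varphi(H)P\in\Cc^2(A)$ for all
$\varphi\in\Cc_c^\infty(\Ic)$ and that, for some $c>0$,
\[
P^\perp E_\Ic(H)[H_\tau,iA]E_\Ic(H)P^\perp\geq cE_\Ic(H)P^\perp.
\]
Then \eqref{eq:lap} holds with $(H-z)^{-1}P^\perp$ in place of $(H-z)^{-1}$, for every
compact interval $\Ic'\subset\Ic$ and every $s>1/2$.
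\end{theorem}

\begin{proof}
Throughout Section~\ref{s:proof}, replace $\chi(H)$ and $\theta(H)$ by $\chi(H)P^\perp$ and
$\theta(H)P^\perp$. These are contractions in $\Cc^2(A)$ that commute with $H$. The vector
$w$ in the proof of Proposition~\ref{p:weighted} now lies in $\Ran E_\Ic(H)P^\perp$, so we
still have $\langle w,Bw\rangle\geq0$. The estimates on $G$ are unchanged, and
$(H-z)^{-1}P^\perp-G$ is bounded uniformly for $\re z\in\Ic'$.
\end{proof}

\end{document}
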